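\documentclass[preprint,12pt,fleqn]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{\textsc{Remark}}

\newcommand{\D}{\mathscr{D}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sW}{\mathsf{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{frontmatter}

\title{Nonlocal integrability structures of the $(n+1)$-dimensional Euler
  equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We classify the nonlocal Hamiltonian, symplectic, and recursion operators of
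  the incompressible Euler equation on a Riemannian manifold of any dimension
  $n\ge 2$. The operators are understood as linear B\"acklund transformations
  of the tangent and cotangent coverings. Their order is arbitrary, and their
  coefficients may depend on the nonlocal variables of any covering. Up to the
  ambiguity of integration, every operator from cosymmetries to symmetries is
  a constant multiple of the material derivative, every operator in the
  opposite direction is a constant multiple of its inverse, and every
  recursion operator is a constant. In particular, the Poisson structure found
  by Krasil'shchik and Morozov for the vorticity equation on a surface has no
  second Hamiltonian partner in this class.
\end{abstract}

\end{frontmatter}

%=====================================================================

\section{Introduction}

The subject of this paper is the Euler equation of an ideal incompressible
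fluid on a Riemannian manifold of dimension $n\ge2$,
\begin{equation}
  v_t+\nabla_v v+\grad P=0,\qquad \dv v=0,
  \label{euler}
\end{equation}
and, for $n=2$, its vorticity form
\begin{equation}
  \Delta u_t=\J(u,\Delta u),
  \label{vorticity}
\end{equation}
where $\J(a,b)\,\vol=da\wedge db$. For the Lie--Poisson description of these
equations, see~\cite{AK,Olver}; for Lax representations of
Eq.~\eqref{vorticity}, see~\cite{Li,Morozov2024}.

Krasil'shchik and Morozov~\cite{KM} proved that the material derivative
$H=D_t-\J(u,\cdot)$ is a local variational Poisson structure of
Eq.~\eqref{vorticity} on any surface. They also found a nonlocal symplectic
structure with coefficients in a Lax covering. In the flat three-dimensional
case, Morozov~\cite{Morozov3D} found a transformation of cosymmetries to
symmetries, and Shevyakov~\cite{Shevyakov} obtained a local Hamiltonian
structure of Eq.~\eqref{euler} and classified its local symmetries,
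cosymmetries, and conservation laws.

These results leave open whether there is a second Hamiltonian structure or a
recursion operator. In many dimensions such structures are usually nonlocal:
they are B\"acklund transformations of the linearized equation and its
adjoint~\cite{Guthrie,Marvan,KV}. The nonexistence theorem of Zakharov and
Konopelchenko~\cite{ZK} concerns regular operators, defined by power series in
the fields. It does not exclude recursion operators of the B\"acklund type,
which many multidimensional equations do have~\cite{MS}.

We settle the question for this class, in all dimensions, for all metrics, and
with coefficients in an arbitrary covering. The main results are
Theorems~\ref{thm:main} and~\ref{thm:vorticity}: the only operators are
$cH$, $cH^{-1}$, and $c\cdot\mathrm{id}$ with constant~$c$. Neither
skew-symmetry nor the Jacobi identity is assumed. The proof has two parts. We
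first show that the linearized equation is irreducible. Then we show that only
constants commute with it; the obstruction is a residue at the intersection of
the two parts of the characteristic variety.

We use the terminology of~\cite{KKVV,KV}. The idea of studying a linear system
modulo systems with smaller solution spaces is due to Tsarev~\cite{Tsarev} and
to Cassidy and Singer~\cite{CS}. The proof of Lemma~\ref{lem:control} adapts
the accessibility argument of control theory~\cite{AMP}, with potential flows
as controls, cf.~\cite{Coron}. Section~\ref{sec:commutant} is in the spirit of
the formal symmetry test~\cite{MSS}. The two families of characteristic modes
that appear there were used in~\cite{Shevyakov} to classify local symmetries.

%=====================================================================

\section{Nonlocal operators}
\label{sec:operators}

Let $K$ be a field of characteristic zero with commuting derivations
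$D_0=D_t,D_1,\dots,D_n$, and let $C$ be its field of constants. Put
$\D=K[D_0,\dots,D_n]$. The principal symbol $\sigma(A)$ of $A\in\D$ lies in
$S=K[\xi_0,\dots,\xi_n]$. We write $x^0=t$, $\xi_0=\tau$, and
$\xi=(\xi_1,\dots,\xi_n)$. Commutators induce the bracket
\[
  \{a,b\}=\sum_{j=0}^n\bigl(a_{\xi_j}D_jb-b_{\xi_j}D_ja\bigr).
\]
A \emph{module} is a left $\D$-module, and a \emph{prime} is an irreducible
homogeneous polynomial $f\in S$.

We rely on the following standard fact~\cite[Appendix~D]{HTT}. Let $X$ be a
finitely generated torsion module with a good filtration. The length
$\mu_f(X)$ of the localization of $\gr X$ at $(f)$ does not depend on the
filtration and is additive in short exact sequences. In particular, for a left
ideal $I\ne0$, the number $\mu_f(\D/I)$ is the least exponent of $f$ in the
symbols of the elements of~$I$.

The operators whose symbols are prime to $f$ form an Ore set. Indeed, if $U$
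is such an operator and $A\in\D$, then the submodule of $\D/\D U$ generated by
$A$ has $\mu_f=0$. Hence $U'A\in\D U$ for some $U'$ with symbol prime to~$f$.
The right Ore condition follows by taking adjoints. We denote the
localizations by $\D_f$ and $X_f$; thus $X_f=0$ if and only if $\mu_f(X)=0$.
An element of $\D_f$ of order $m$ has a complete symbol $r_m+r_{m-1}+\cdots$,
where $r_j$ is a homogeneous rational function of degree $j$ with denominator
prime to~$f$. Complete symbols are multiplied by the usual Leibniz formula.
The element is invertible if and only if $r_m\not\equiv0\pmod f$.

\begin{definition}
  An element of a module is \emph{small} if it vanishes in every localization,
  i.e., if the symbols of the operators that annihilate it have no common
  prime factor. A module is small if all its elements are small.
\end{definition}

A small element obeys an overdetermined system whose general solution depends
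on functions of at most $n-1$ variables. Such elements play the role of
constants of integration. Submodules, quotients, and extensions of small
modules are small.

\begin{lemma}
  \label{lem:square}
  Let $L$ be an $r\times r$ matrix over $\D$. Form $\sigma(L)$ from the terms
  of the highest order in each column, and suppose that $\det\sigma(L)\ne0$.
  Then $X=\D^r/\D^rL$ is a torsion module, and $\mu_f(X)$ is the exponent of
  $f$ in $\det\sigma(L)$. For any submodule $X'\subset X$, the module $\gr X'$
  is annihilated by a product of primes $f$ with $\mu_f(X')>0$. In particular,
  $X$ has no nonzero small elements.
\end{lemma}

\begin{proof}
  Multiplication by $\sigma(L)$ is injective, so $\gr X=S^r/S^r\sigma(L)$ for
  the filtration shifted by the orders of the columns. This gives the
  multiplicities. The $S$-module $\gr X$ is torsion and has projective
  dimension at most one. By the Auslander--Buchsbaum formula its associated
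  primes have height one, and the same holds for $\gr X'\subset\gr X$.
\end{proof}

Let $X^\vee=\Ext^1_{\D}(X,\D)$, made into a left module by taking adjoints.
For the module $X$ of Lemma~\ref{lem:square}, $X^\vee$ is the module of the
adjoint system.

\begin{lemma}
  \label{lem:dual}
  If $X$ is a finitely generated torsion module, then
  $\mu_f(X^\vee)=\mu_f(X)$.
\end{lemma}

\begin{proof}
  We prove this together with the equalities $\Ext^j_{\D}(X,\D)_f=0$ for
  $j\ne1$. Both claims hold for $X=\D/\D A$, since then $X^\vee=\D/\D A^*$. If
  $X=\D/I$, choose $A\in I$ with the least exponent of $f$ in $\sigma(A)$. The
  kernel of $\D/\D A\to X$ has $\mu_f=0$, and $\Ext$ commutes with
  localization, so the claims hold for~$X$. The general case follows from the
  long exact sequence by induction on the number of generators.
\end{proof}

A \emph{solution} of the linear system with module $X$ is a homomorphism
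$a\colon X\to N$ to any module $N$, i.e., a tuple of elements of $N$ that
satisfies the system. It is small if its image is small. We write $a\sim b$ if
$a-b$ is small.

\begin{definition}
  \label{def:operator}
  Solutions $a_i\colon X_i\to N$ are \emph{related} if the map
  $\bigoplus X_i\to N$ has a nonzero kernel. In other words, they satisfy at
  least one linear differential equation over $K$ that does not follow from
  their own systems. A \emph{nonlocal operator} $a\mapsto b$ from one system
  to another is a related pair of solutions $(a,b)$ in which $a$ is not small.
\end{definition}

\begin{remark}
  Let the two systems be as in Lemma~\ref{lem:square}, with nonzero modules
  $X_1$ and $X_2$. The definition covers differential operators $b=Aa$ and
  nontrivial fractions $Bb=Aa$. It also covers the B\"acklund transformations
  of~\cite{Guthrie,Marvan,KV,MS}. There $a$ is an embedding $X_1\subset N$,
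  where $N$ is generated over $X_1$ by nonlocal variables, and $N/X_1$ is
  small. This is so when there are finitely many nonlocal variables, or when
  each new variable obeys two equations with coprime symbols. Any solution
  $b\colon X_2\to N$ is then related to $a$, for otherwise $X_2$ would embed
  in $N/X_1$. \hfill $\diamond$
\end{remark}

\begin{definition}
  A finitely generated torsion module $X$ is \emph{rigid} if, for some
  prime~$f$,
  \begin{enumerate}
  \item[(a)] the map $X\to X_f$ is injective;
  \item[(b)] the quotient of $X$ by any nonzero submodule is small;
  \item[(c)] $X_f$ is a simple $\D_f$-module with endomorphism ring $C$.
  \end{enumerate}
\end{definition}

\begin{theorem}
  \label{thm:rigid}
  {\rm(i)} If $X$ is rigid and solutions $a_1,\dots,a_s\colon X\to N$ are
  related, then $c_1a_1+\dots+c_sa_s\sim0$ for some $c_i\in C$, not all zero.

  {\rm(ii)} Let $X\subset X'$ be finitely generated torsion modules without
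  nonzero small elements, and let $X'/X$ be small. Then $X$ is rigid if and
  only if $X'$ is rigid.
\end{theorem}

\begin{proof}
  (i) Let $G\ne0$ be the kernel of $X^s\to N$. By~(a), $G_f\ne0$. By~(c), the
  submodule $G_f\subset X_f^s$ contains the image of a nonzero map
  $x\mapsto(c_1x,\dots,c_sx)$. Then $\sum c_ia_i$ vanishes after localization
  at~$f$. So it is not injective, and its image is small by~(b).

  (ii) The modules $X$ and $X'$ have the same localizations, and every nonzero
  submodule of $X'$ meets $X$ nontrivially. Hence each of (a), (b), (c) holds
  for both or for neither.
\end{proof}

%=====================================================================

\section{The tangent and the cotangent coverings}
\label{sec:coverings}

We work in a coordinate chart. For an analytic metric $g$, let $k$ be the
field of fractions of complex-valued analytic functions of $(t,x)$. Let $K_0$
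be the field of rational functions over $k$ of the internal coordinates on the
infinite prolongation of Eq.~\eqref{euler}. By a \emph{covering} we mean any
differential field extension $K\supset K_0$. An analytic covering, of finite
or infinite dimension, gives such a field. For a smooth metric and a smooth
covering, one takes for $k$ and $K$ the fields of fractions of formal Taylor
series at any point. The field $C$ contains the parameters of the covering, if
any.

Put $\Omega=dv^\flat$ and let $T=D_t+\mathcal{L}_v$ act on tensor fields,
$\mathcal{L}$ being the Lie derivative. The operator $T$ commutes with $d$ and
$\dv$, and $T\Omega=0$. Eq.~\eqref{euler} reads
$Tv^\flat+d(P-\frac12|v|^2)=0$, $\dv v=0$. Hence the tangent covering is given
by the system
\begin{equation}
  T(w^\flat)+i_w\Omega+d\pi=0,\qquad \dv w=0
  \label{tangent}
\end{equation}
for $q=(w,\pi)$, and the cotangent covering by the adjoint system
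\begin{equation}
  (T\zeta)^\flat+i_\zeta\Omega+d\chi=0,\qquad \dv\zeta=0
  \label{cotangent}
\end{equation}
for $p=(\zeta,\chi)$. We denote their modules by $M$ and $M^*=M^\vee$. Up to a
factor from $k$, the symbols of both systems have the determinant
\[
  \theta^{\,n-1}Q,\qquad \theta=\tau+\xi(v),\qquad Q=g^{ij}\xi_i\xi_j.
\]
From now on $f$ is a prime factor of~$Q$. Thus $f=Q$ for $n\ge3$, while
$Q$ is proportional to $f\bar f$ with a linear $f$ for $n=2$. In both cases
$f$ is defined over $k$ and is absolutely irreducible. By
Lemma~\ref{lem:square}, $\mu_f(M)=1$ and $\mu_\theta(M)=n-1$.

Applying $T$ to Eq.~\eqref{cotangent}, we see that
\begin{equation}
  H\colon p=(\zeta,\chi)\mapsto q=(T\zeta,T\chi)
  \label{H}
\end{equation}
takes its solutions to solutions of Eq.~\eqref{tangent}. For flat $n=3$ this
is the Hamiltonian operator of~\cite{Shevyakov}. We use the same letter for
the corresponding homomorphism $H\colon M\to M^*$.

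We shall need a spatial vector field $\Xi\ne0$. For odd $n$, it is defined by
$i_\Xi\vol=\Omega^{(n-1)/2}$. It spans the kernel of $\Omega$, and
$\dv\Xi=0$, $T\Xi=0$. For even $n$, the form $\Omega$ is nondegenerate, and we
put $\Xi(h)=\dv X_h$, where $i_{X_h}\Omega=dh$. Since $X_h$ preserves
$\Omega^{n/2}=\rho\,\vol$, we have $\Xi(h)=-X_h(\rho)/\rho$. This is a nonzero
vector field because $d\rho\ne0$ in $K_0$.

\begin{theorem}
  \label{thm:H}
  The homomorphism $H\colon M\to M^*$ is injective. Its cokernel is small and
  nonzero.
\end{theorem}

\begin{proof}
  The cokernel is the module of the system
  \[
    T\zeta=0,\qquad T\chi=0,\qquad i_\zeta\Omega+d\chi=0,\qquad\dv\zeta=0.
  \]
  It is nonzero because $(0,1)$ is a solution. For both parities of $n$ the
  system implies $\Xi(\chi)=0$. The symbols of $T$ and $\Xi$ are coprime, so
  $\chi$ is small. Modulo the submodule generated by $\chi$, we have $\zeta=0$
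  for even~$n$, and $\zeta=\beta\,\Xi$ with $T\beta=\Xi(\beta)=0$ for odd~$n$.
  So the cokernel is small. Since $M$ and $M^*$ have equal multiplicities, the
  kernel is small too, and it vanishes by Lemma~\ref{lem:square}.
\end{proof}

Define the endomorphisms $\sA\eta=\nabla_\eta v$ and
$\sW\eta=(i_\eta\Omega)^\sharp$ of the tangent bundle.

\begin{theorem}
  \label{thm:scalar}
  The module $M_f$ is simple and isomorphic to $\D_f/\D_f\Lambda$, where
  $\Lambda=\Delta+\Gamma$, the operator $\Gamma$ has order at most zero, and
  its symbol of degree zero is
  \begin{equation}
    \gamma=\frac{\gamma_1}{\theta}+\frac{\gamma_2}{\theta^2},\qquad
    \gamma_1=\xi_i\nabla_j\Omega^{ji},\qquad
    \gamma_2=2\,\xi(\sA\sW\xi^\sharp).
    \label{gamma}
  \end{equation}
  Every nonzero class in $\D_f/\D_f\Lambda$ has an invertible representative,
  and such a representative has the least order in its class.
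\end{theorem}

\begin{proof}
  The module $M_f$ is simple since $\mu_f(M)=1$. The scalar operator $T$ is
  invertible in $\D_f$. By Gaussian elimination, so is the matrix operator
  $T+2\sA$ on vector fields, whose symbol is $\theta\cdot\mathrm{id}$. Put
  $\pi=-T\varphi$ and $w=\grad\varphi+\eta$. Then Eq.~\eqref{tangent} becomes
  \[
    (T+2\sA)\,\eta=-\sW\grad\varphi,\qquad \Delta\varphi+\dv\eta=0.
  \]
  The first equation determines $\eta$ and gives
  $T\dv\eta=-2\dv(\sA\eta)-\dv(\sW\grad\varphi)$. So the second equation is
  $\Lambda\varphi=0$ with
  \[
    \Gamma=T^{-1}\bigl(2\dv\circ\,\sA\circ(T+2\sA)^{-1}\circ\sW\circ\grad
    -\dv\circ\,\sW\circ\grad\bigr).
  \]
  Since $\dv(\sW\grad\varphi)=(\nabla_j\Omega^{ij})\nabla_i\varphi$, we obtain
  Eq.~\eqref{gamma}.

  The principal symbols of all elements of $\D_f\Lambda$ are divisible by~$f$.
  Hence the order of an invertible operator cannot be lowered modulo
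  $\D_f\Lambda$. Now let $R\notin\D_f\Lambda$. By simplicity,
  $1-BR\in\D_f\Lambda$ for some~$B$. Then $1-BR'\in\D_f\Lambda$ for every
  representative $R'$ of the same class, so the order of $BR'$ is nonnegative.
  Therefore a representative of least order exists. Its symbol is not
  divisible by $f$, for otherwise we could lower the order by subtracting a
  multiple of~$\Lambda$.
\end{proof}

%=====================================================================

\section{Irreducibility of the tangent covering}
\label{sec:irreducibility}

\begin{lemma}
  \label{lem:quotient}
  Every quotient of $M$ has the same multiplicities as some submodule of~$M$.
\end{lemma}

\begin{proof}
  Let $N=M/M'$. Since $M'$ is torsion, $\mathrm{Hom}_{\D}(M',\D)=0$, and
  $N^\vee$ embeds in $M^*$. By Lemma~\ref{lem:dual} and Theorem~\ref{thm:H},
  the submodule $H^{-1}(N^\vee)$ has the same multiplicities as~$N$.
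\end{proof}

\begin{lemma}
  \label{lem:control}
  Let $K=K_0$. If a submodule $M'\subset M$ has zero multiplicity along every
  prime factor of $Q$, then $M'=0$.
\end{lemma}

\begin{proof}
  We identify $M$ with the space of Cartan forms, i.e., of differentials of
  $K_0$ over~$k$. Its dual is the space of derivations of $K_0$ over $k$,
  which we call \emph{fields}. For $a\in K_0$, let
  $\hat a=\sum D^\alpha(a)\,y^\alpha/\alpha!$ be its formal Taylor series in
  the spatial directions. Operations on such series refer to the metric
  $\hat g$, whose coefficients lie in~$k$.

  Put $P_j=D_t^jP$. Let $K^j$ be generated over $k$ by the coefficients of
  $\hat v,\hat P_0,\dots,\hat P_{j-1}$, and let $K^\Omega\subset K^0$ be
  generated by those of $\hat\Omega$. We have $D_tK^j\subset K^{j+1}$. The
  only relations among the coefficients are $\dv\hat v=0$ and the Poisson
  equations, which express $\Delta\hat P_j$ through~$K^j$. Thus, for a field
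  $\Theta$ that vanishes on $K^j$, the series $\Theta\hat P_j$ is harmonic,
  and every harmonic series over $K_0$ occurs in this way.

  \emph{Step 1.} Let $\mathfrak{C}$ be the set of fields $\Theta$ such that
  $i_\Theta M'=0$ and $\mathcal{L}_\Theta M'\subset M'$. By the Cartan
  formulas, $\mathfrak{C}$ is a vector space over $K_0$ and a Lie algebra, and
  $[D_t,\mathfrak{C}]\subset\mathfrak{C}$.

  By Lemma~\ref{lem:square}, a power of $\theta$ annihilates $\gr M'$. Hence
  $M'$ is finitely generated over $K_0[D_1,\dots,D_n]$. Each $K^j$ is stable
  under $D_1,\dots,D_n$, so for some $j$ the space $M'$ is spanned by forms
  $\sum a\,db$ with $a,b\in K^j$. Therefore $\mathfrak{C}$ contains all fields
  that vanish on this~$K^j$.

  Suppose that $\mathfrak{C}$ contains all fields that vanish on $K^{j+1}$,
  and let $\Theta$ vanish on~$K^j$. Choose $\Theta'$ that vanishes on
  $K^{j+1}$ and has $\Theta'\hat P_{j+1}=\Theta\hat P_j$. Then
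  $\Theta-[\Theta',D_t]$ vanishes on $K^{j+1}$, so $\Theta\in\mathfrak{C}$. By
  descent, $\mathfrak{C}$ contains all fields that vanish on~$K^0$.

  Next, if $\Theta$ vanishes on $K^\Omega$, then $\Theta\hat v=\grad h$ with a
  harmonic~$h$. Choose $\Theta'$ that vanishes on $K^0$ and has
  $\Theta'\hat P_0=-h$. Then $\Theta-[\Theta',D_t]$ vanishes on $K^0$, and
  again $\Theta\in\mathfrak{C}$. Since $D_t\Omega=-\mathcal{L}_v\Omega$, this
  field satisfies
  \begin{equation}
    [D_t,\Theta]\,\hat\Omega=\mathcal{L}_{\grad h}\hat\Omega.
    \label{bracket}
  \end{equation}

  \emph{Step 2.} Let $\mathfrak{g}$ be the set of formal divergence-free
  vector fields $\zeta$ over $k$ such that
  $\Theta\hat\Omega=\mathcal{L}_\zeta\hat\Omega$ for some
  $\Theta\in\mathfrak{C}$. If $\Theta_1,\Theta_2$ correspond to
  $\zeta_1,\zeta_2$, then $[\Theta_1,\Theta_2]$ corresponds to
  $[\zeta_2,\zeta_1]$. So $\mathfrak{g}$ is a Lie algebra over~$k$. By
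  Eq.~\eqref{bracket}, it contains all harmonic gradients.

  The lowest-degree terms of the elements of $\mathfrak{g}$ span a graded Lie
  algebra $\gr\mathfrak{g}$ of polynomial divergence-free fields. It contains
  the gradients of all homogeneous harmonic polynomials of the constant metric
  $\hat g(0)$, since every such polynomial is the lowest term of a harmonic
  series. The linear ones among these fields are the traceless self-adjoint
  matrices, and they generate $\mathfrak{sl}_n$. The divergence-free fields of
  each degree form an irreducible $\mathfrak{sl}_n$-module that contains a
  nonzero harmonic gradient. Hence $\gr\mathfrak{g}$ contains them all.
  Consequently, $\mathfrak{g}$ realizes every finite jet of a divergence-free
  field over~$k$.

  \emph{Step 3.} Let $m\in M'$. By Step~1, $i_\Theta m$ is a $K_0$-linear
  function of a finite jet of $\Theta\hat\Omega$. By Step~2, this function
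  vanishes on $\mathcal{L}_\zeta\hat\Omega$ for all divergence-free $\zeta$
  over~$K_0$. It remains to show that every exact form $d\alpha$ is of this
  type, for then $m=0$.

  We must find $h$ and $\zeta$ with $i_\zeta\hat\Omega=\alpha+dh$ and
  $\dv\zeta=0$. An equation $\hat\Xi(h)=b$ has a formal solution for any $b$,
  because $\hat\Xi(0)\ne0$. For even $n$, the first condition determines
  $\zeta$, and the second is an equation of this type. For odd $n$, we solve
  $\hat\Xi(h)=-\alpha(\hat\Xi)$ and obtain $\alpha+dh=i_{\zeta_0}\hat\Omega$
  for some $\zeta_0$. Then we take $\zeta=\zeta_0+\beta\,\hat\Xi$ with
  $\hat\Xi(\beta)=-\dv\zeta_0$.
\end{proof}

\begin{theorem}
  \label{thm:irreducible}
  In any covering $K$, the map $M\to M_f$ is injective, and the quotient of
  $M$ by any nonzero submodule is small.
\end{theorem}

\begin{proof}
  First let $K=K_0$, and let $M_1$ be the kernel of $M\to M_f$. It is the
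  largest submodule with $\mu_f=0$. For $n\ge3$ it vanishes by
  Lemma~\ref{lem:control}. For $n=2$, consider also its complex conjugate
  $M_2$, the kernel of $M\to M_{\bar f}$. By Lemma~\ref{lem:control},
  $M_1\cap M_2=0$. If $M_1\ne0$, then $\mu_{\bar f}(M_1)=\mu_f(M_2)=1$, and
  $M/(M_1\oplus M_2)$ has zero multiplicities along $f$ and~$\bar f$. By
  Lemmas~\ref{lem:quotient} and~\ref{lem:control}, this quotient is small.
  Hence $1=\mu_\theta(M)=2\mu_\theta(M_1)$, which is absurd.

  Now let $K$ be arbitrary. Write a nonzero $m\in M$ as $\sum a_im_i$, where
  the $m_i\ne0$ are defined over $K_0$ and the $a_i\in K$ are linearly
  independent over~$K_0$. By the above and Theorem~\ref{thm:scalar}, the image
  of $m_i$ in $M_f$ has an invertible representative $R_i$ over~$K_0$. The sum
  of the terms $a_i\sigma(R_i)$ of the highest degree is nonzero modulo $f$,
  by linear independence. So $\sum a_iR_i$ is invertible, and the image of $m$
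  is nonzero.

  Finally, if $0\ne M'\subset M$, then $\mu_f(M')=1$ and $\mu_f(M/M')=0$. The
  submodule that corresponds to $M/M'$ by Lemma~\ref{lem:quotient} has
  $\mu_f=0$, so it is zero. Thus all multiplicities of $M/M'$ vanish.
\end{proof}

%=====================================================================

\section{Operators that commute with the linearization}
\label{sec:commutant}

Let $F$ be the field of fractions of $K[\xi]/(f)$, and let $F_*\subset F$ be
that of $k[\xi]/(f)$. Reduction modulo $f$, or restriction to the \emph{null
cone}, takes symbols to $F(\tau)$. Put $z=\xi(v)$, so that $\theta=\tau+z$.
Let $\Oh\subset F(\tau)$ be the ring of functions without a pole at
$\theta=0$.

The derivation $Z=\{Q,\cdot\}$ is twice the geodesic field. It acts on $F_*$,
$F$, and $F(\tau)$, with $Z\tau=0$ and
\[
  \dot z:=Z\theta=2\,\xi(\sA\xi^\sharp)\ne0.
\]
So $Z$ raises the order of a pole at $\theta=0$ by one, and therefore
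\begin{equation}
  Zh\in\Oh\quad\Longrightarrow\quad h\in\Oh.
  \label{pole}
\end{equation}
Put $Z_1=Z/\dot z$ and define the residue of $h\in F(\tau)$ by
\[
  \res h=\frac{1}{l!}\,Z_1^l(\theta^{l+1}h)\big|_{\theta=0}\in F,
\]
where $l\ge0$ is any integer with $\theta^{l+1}h\in\Oh$. The identity
$Z_1^{l+1}(\theta a)=\theta Z_1^{l+1}a+(l+1)Z_1^la$ shows that $\res h$ does
not depend on $l$ and that $\res(Z_1h)=0$. Clearly, $\res\Oh=0$. The
obstruction to recursion operators is the function
\begin{equation}
  \lambda=\res\frac{\gamma}{\dot z}
  =\frac{1}{\dot z}\Bigl(\gamma_1+Z\Bigl(\frac{\gamma_2}{\dot z}\Bigr)\Bigr),
  \label{lambda}
\end{equation}
which has order two in the derivatives of~$v$.

Consider a space-time covector $(\kappa_0,\kappa)$ and a vector $w$ over an
algebraic closure of~$F$. The kernel of the symbol of Eq.~\eqref{tangent}
contains two families of \emph{modes}:
\[
  \begin{array}{llll}
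    \text{vortical:}& \kappa_0+\kappa(v)=0,& \kappa(w)=0,& \pi=0;\\[2pt]
    \text{potential:}& |\kappa|^2=0,& w=\kappa^\sharp,&
    \pi=-\kappa_0-\kappa(v).
  \end{array}
\]
The \emph{symbol} $\sigma_\Phi$ of an expression $\Phi$ of order $j$ in the
space-time derivatives $v^i_\alpha$ is
$\sum_{|\alpha|=j}(\partial\Phi/\partial v^i_\alpha)\,
(\kappa_0,\kappa)^\alpha w^i$.

\begin{lemma}
  \label{lem:lambda}
  The symbol $\sigma_\lambda$ does not vanish identically on the vortical
  modes.
\end{lemma}

\begin{proof}
  On a vortical mode the symbol of $\gamma_1$ is $|\kappa|^2\xi(w)$, and the
  symbol of $Z(\gamma_2/\dot z)$ is divisible by $g(\xi,\kappa)$. For $n\ge3$
  we can choose $\kappa$ orthogonal to $\xi$ with $|\kappa|^2\ne0$, and then
  $w$ with $\kappa(w)=0$, $\xi(w)\ne0$. This gives $\sigma_\lambda\ne0$.

  For $n=2$, write $\Omega=\omega\,\vol$. Then $\sW/\omega$ is the rotation by
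  a right angle, and $\sW\xi^\sharp=\epsilon\,\omega\,\xi^\sharp$ with
  $\epsilon^2=-1$. Hence $\gamma_2=\epsilon\,\omega\,\dot z$ and
  $\gamma_1=-\frac12\epsilon\,Z\omega$, so that
  $\lambda=\epsilon\,Z\omega/(2\dot z)$. Its symbol is a nonzero multiple of
  $g(\xi,\kappa)\,\kappa\wedge w^\flat$.
\end{proof}

The next lemma is what allows us to treat all coverings at once.

\begin{lemma}
  \label{lem:generic}
  Let $E\subset F$ be a finitely generated extension of $F_*$ with
  $ZE\subset E$. Let $\Phi$ be a rational expression of order $j$ in the
  derivatives of $v$, with coefficients in $E$. If $\Phi=0$ in $F$, then
  $\sigma_\Phi$ vanishes on every mode with $g(\xi,\kappa)\ne0$.
\end{lemma}

\begin{proof}
  Let $F_l$ be generated over $F_*$ by the derivatives of $v$ and $P$ of order
  at most~$l$. Eq.~\eqref{euler} can be solved for the derivatives in $x^n$,
  since $v^n\ne0$ in $K_0$. So the derivatives that do not involve $x^n$ are
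  algebraically independent over $F_*$. Those of order $l$ parametrize all
  derivatives of order $l$ affinely over $F_{l-1}$. The linear part of this
  parametrization fills the prolonged symbol of the equation, which contains
  $(\kappa_0,\kappa)^{\otimes l}\otimes(w,\pi)$ for every mode.

  The transcendence degree of $EF_l$ over $F_l$ is finite and does not
  increase with $l$, so it is eventually constant. Therefore, for large $l$,
  the independent derivatives of order $l$ remain algebraically independent
  over $EF_{l-1}$. For $l>j$, the expression $Z^{l-j}\Phi$ vanishes and is
  affine in the derivatives of order $l$, with coefficients in $EF_{l-1}$. So
  for large $l$ its linear part vanishes on the prolonged symbol. On a mode,
  this linear part equals $(2g(\xi,\kappa))^{l-j}\sigma_\Phi$.
\end{proof}

\begin{theorem}
  \label{thm:commutant}
  In any covering $K$, the endomorphism ring of $M_f$ is $C$.
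\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:scalar}, a nonzero endomorphism is represented by an
  invertible $R\in\D_f$ such that
  \begin{equation}
    [\Lambda,R]=B\Lambda,\qquad B\in\D_f.
    \label{commute}
  \end{equation}
  Let $R$ have order $m$ and complete symbol $r+r_{m-1}+\cdots$. Then $B$ has
  order at most $m-1$; let its complete symbol be $b+b_{m-2}+\cdots$. It
  suffices to prove that $r$ is congruent modulo $f$ to some $c\in C$, so that
  $m=0$. Indeed, the endomorphism $R-c$ then has a representative of negative
  order. If it were nonzero, its representative of least order would have
  order zero by the same statement, a contradiction.

  \emph{Step 1. The residue condition.} Call a rational function
  \emph{regular} if its denominator can be chosen outside the prime ideal
  $(f,\theta)\subset S$. Regular functions form a ring that is stable under
  all differentiations and restricts onto $\Oh$. If a regular function
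  vanishes modulo $f$, its quotient by $Q$ is regular.

  The terms of degree $m+1$ in Eq.~\eqref{commute} give $\{Q,r\}=bQ$. So
  $Zr=0$ on the cone, and $r\in\Oh$ by~\eqref{pole}. Changing $R$ modulo
  $\D_f\Lambda$, we make $r$ regular; then $b$ is regular. The operator
  $\Gamma$ does not contribute to degree $m$, where we find that
  $\{Q,r_{m-1}\}-b_{m-2}Q$ is regular. In the same way, we make $r_{m-1}$ and
  $b_{m-2}$ regular without changing $r$ and~$b$. Now the terms of degree
  $m-1$, restricted to the cone, give
  \begin{equation}
    Zr_{m-2}-V\gamma-b\gamma\in\Oh,\qquad V=\{r,\cdot\}.
    \label{third}
  \end{equation}
  The derivation $V$ is tangent to the cone, and there $[V,Z]=-bZ$ by the
  Jacobi identity. Put $\tilde V=V-(V\theta)Z_1$. It preserves $\Oh$ and kills
  $\theta$, so it acts on $\Oh/\theta\Oh=F$. The commutator $[\tilde V,Z_1]$
  is proportional to $Z_1$ and kills $\theta$, so it is zero. Hence $\tilde V$
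  commutes with $\res$. From $ZV\theta=V\dot z+b\dot z$ we obtain
  \[
    \frac{V\gamma+b\gamma}{\dot z}
    =\tilde V\Bigl(\frac{\gamma}{\dot z}\Bigr)
    +Z_1\Bigl(\frac{\gamma\,V\theta}{\dot z}\Bigr).
  \]
  Dividing~\eqref{third} by $\dot z$ and taking the residue, we get
  \begin{equation}
    \tilde V\lambda=0\quad\text{at }\theta=0.
    \label{obstruction}
  \end{equation}

  \emph{Step 2. The field of coefficients.} Put $Z_0=Z/(Zx^1)$ and
  $V_0=V-(Vx^1)Z_0$. The derivation $V_0$ depends only on the restriction of
  $r$ to the cone, and
  \[
    \tilde V=V_0-\phi Z,\qquad \phi=(V_0\theta)/\dot z.
  \]
  The commutator $[V_0,Z_0]$ is proportional to $Z_0$ and kills $x^1$, so it
  is zero. Since $Z_0x^a$ and $Z_0\xi_a$ lie in $F_*$, the vector $\mathsf y$
  of the components $V_0x^a$, $V_0\xi_a$, $0\le a\le n$, satisfies a linear
  system $Z_0\mathsf y=\mathsf M\mathsf y$ with a matrix $\mathsf M$
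  over~$F_*$. The values of $\mathsf y$ at integer points $\tau$, other than
  its poles, satisfy the same system. Finitely many of these values generate a
  field $E\supset F_*$ with $ZE\subset E$. If we take enough of them, then
  rational interpolation shows that all components of $V_0$ lie in $E(\tau)$.
  At $\theta=0$, i.e., at $\tau=-\xi(v)$, they become expressions of order
  zero in $v$ with coefficients in~$E$.

  \emph{Step 3. The space-time part of $\tilde V$ vanishes.} In this step all
  functions are taken at $\theta=0$. Let $Y=\sum_{a=0}^n(\tilde Vx^a)D_a$, and
  denote by $\langle Y\rangle$ its pairing with $(\kappa_0,\kappa)$. The
  function $\phi$ has order one. So Eq.~\eqref{obstruction} is a relation of
  order three over $E$, with the symbol $\langle Y\rangle\,\sigma_\lambda$.
  The vortical modes form an irreducible variety. By Lemmas~\ref{lem:lambda}
  and~\ref{lem:generic}, $\langle Y\rangle=0$ whenever
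  $\kappa_0+\kappa(v)=0$. That is,
  \[
    Y=\nu\,(D_t+v^iD_i),\qquad \nu=V_0t=r_\tau.
  \]
  Comparing the coefficients of $D_1$, we find $\phi=-\nu v^1/(Zx^1)$, which
  is an expression of order zero over~$E$. With this expression for $\phi$,
  the equality $V_0\theta-\phi Z\theta=0$ becomes a relation of order one
  over~$E$. Its symbol is
  \[
    \langle Y\rangle\,\xi(w)=\nu\,\bigl(\kappa_0+\kappa(v)\bigr)\,\xi(w).
  \]
  Apply Lemma~\ref{lem:generic} to a potential mode with
  $\xi(w)=g(\xi,\kappa)\ne0$ and $\kappa_0+\kappa(v)\ne0$. Such modes exist
  for all $n\ge2$. We obtain $\nu=0$, and hence $Y=0$ and $\phi=0$.

  \emph{Step 4. The symbol is constant.} On the cone $Zr_\tau=0$, and $r_\tau$
  vanishes at $\theta=0$. If $r_\tau\ne0$, then $1/r_\tau$
  violates~\eqref{pole}. So $r\in F$, and the components of $V_0$ do not
  depend on~$\tau$. Step~3 now gives $V_0x^i=0$, that is,
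  \[
    \bigl(\partial_{\xi_i}-(Q_{\xi_i}/Q_{\xi_1})\,\partial_{\xi_1}\bigr)r=0,
    \qquad i=2,\dots,n.
  \]
  These operators span the derivations of $F$ over $K$, so $r$ is algebraic
  over~$K$. Since $f$ is absolutely irreducible, $r\in K$.

  For such $r$ the equalities $\phi=0$ and $Zr=0$ read $Tr=0$ and
  $\xi^\sharp(r)=0$ on the cone. For $n\ge3$ the null vectors span the tangent
  space, so $r\in C$. For $n=2$, the element $r$ is killed by $T$ and by a
  null vector field $e$ over $k$, and hence by the spatial field $[T,e]$. The
  product $g([T,e],e)=-g(\nabla_ev,e)$ is a nonzero multiple of $\dot z$. So
  $[T,e]$ is not proportional to $e$, and again $r\in C$.
\end{proof}

%=====================================================================

\section{Uniqueness of the Hamiltonian structure and of its inverse}
\label{sec:main}

In the following theorem, $q$, $\tilde q$, $q_i$ denote solutions of the
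tangent equation~\eqref{tangent}, and $p$, $\tilde p$ denote solutions of the
cotangent equation~\eqref{cotangent}.

\begin{theorem}
  \label{thm:main}
  Consider Eq.~\eqref{euler} on a Riemannian manifold of dimension $n\ge2$, in
  an arbitrary covering $K$ with the field of constants $C$.
  \begin{enumerate}
  \item If $q_1,\dots,q_s$ are related, then $c_1q_1+\dots+c_sq_s\sim0$ for
    some $c_i\in C$, not all zero.
  \item Every nonlocal recursion operator $q\mapsto\tilde q$ or
    $p\mapsto\tilde p$ is a constant: $\tilde q\sim c\,q$ or
    $\tilde p\sim c\,p$ with $c\in C$.
  \item Every nonlocal operator $p\mapsto q$ satisfies $q\sim c\,H(p)$ with
    $c\in C$. In particular, all nonlocal Hamiltonian operators are
    proportional.
  \item Every nonlocal operator $q\mapsto p$, in particular every nonlocal
    symplectic structure, satisfies $H(p)\sim c\,q$ with $c\in C$.
  \item For differential operators with coefficients in $K$, the equivalences
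    in {\rm 2} and {\rm 3} are equalities on the tangent or cotangent
    covering, and every operator $q\mapsto p$ is zero. Thus no covering makes
    the symplectic structure $H^{-1}$ a differential operator.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Theorems~\ref{thm:scalar}, \ref{thm:irreducible},
  and~\ref{thm:commutant}, the module $M$ is rigid. By Theorems~\ref{thm:H}
  and~\ref{thm:rigid}(ii), so is $M^*$. Statements 1 and 2 follow from
  Theorem~\ref{thm:rigid}(i); in~2 the coefficient of $\tilde q$ or $\tilde p$
  is nonzero because the argument of the operator is not small.

  Let $q$ and $p$ be related. The module $M\oplus M^*$ has no nonzero small
  elements, and its quotient by $M\oplus H(M)$ is small. So each of its
  nonzero submodules meets $M\oplus H(M)$ nontrivially. Hence $q$ and $H(p)$
  are related, and $c_1q+c_2H(p)\sim0$ with $(c_1,c_2)\ne(0,0)$. Since the
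  cokernel of $H$ is small, $H(p)$ is small only if $p$ is. Therefore
  $c_1\ne0$ in~3 and $c_2\ne0$ in~4.

  A differential operator is a homomorphism between two of the modules $M$ and
  $M^*$. These have no nonzero small elements, which gives the equalities
  in~5. An operator $q\mapsto p$ is a homomorphism $G\colon M^*\to M$, and
  $G\circ H=c\cdot\mathrm{id}$ by~2. If $c\ne0$, then the cokernel of $H$ is a
  nonzero small direct summand of $M^*$, which is impossible. So $c=0$. Then
  $G$ factors through this cokernel and has a small image, whence $G=0$.
\end{proof}

\begin{remark}
  The theorem concerns the equation, i.e., its generic solution. It may fail
  on special flows: for a steady flow, $D_t$ commutes with the linearization.
  Constructions that impose no linear differential relation between the
  argument and the value, and the bilocal operators of~\cite{SF}, lie outside
  Definition~\ref{def:operator}. \hfill $\diamond$
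\end{remark}

%=====================================================================

\section{The vorticity form on a two-dimensional Riemannian manifold}

For Eq.~\eqref{vorticity} the velocity is $v=-\J(u,\cdot)$, and the operator
of~\cite{KM} is $H=T$. The tangent and the cotangent coverings are given by
\begin{equation}
  T\Delta q+\J(\Delta u,q)=0,\qquad \Delta Tp+\J(\Delta u,p)=0.
  \label{vorticity-coverings}
\end{equation}
A covering is now a differential field extension of the field of rational
functions on the infinite prolongation of Eq.~\eqref{vorticity}.

\begin{theorem}
  \label{thm:vorticity}
  All statements of Theorem~\ref{thm:main} hold for Eq.~\eqref{vorticity} on
  any Riemannian surface and in any covering, with $H=D_t-\J(u,\cdot)$.
\end{theorem}

\begin{proof}
  Adjoin to $K$ independent variables $P_0,P_1,\dots$ with
  \[
    D_tP_j=P_{j+1},\qquad dP_j=-D_t^j(v_t+\nabla_vv)^\flat.
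  \]
  These equations are compatible by Eq.~\eqref{vorticity}. Every formal
  solution of Eq.~\eqref{euler} has a stream function, so the new field is a
  covering of Eq.~\eqref{euler}. It has no new constants: if $P_j$ is the last
  variable on which an element depends, then its $t$-derivative depends on
  $P_{j+1}$. Extension of the field does not affect whether given solutions
  are related, small, or equal. So we may assume that $K$ contains the
  pressure.

  Let $M_u$ and $M_u^*$ be the modules of the two
  equations~\eqref{vorticity-coverings}. Let $\tilde M$ be the module with
  generators $q$ and $\pi$, subject to the first equation in~\eqref{tangent}
  with $w=-\J(q,\cdot)$. There are natural homomorphisms
  \[
    M\longrightarrow\tilde M\longleftarrow M_u
    \stackrel{H}{\longrightarrow}M_u^*.
  \]
  Their cokernels are the modules of the systems $dq=0$, $d\pi=0$, and
  $Tp=\J(\Delta u,p)=0$, respectively, where $d$ is the spatial differential.
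  All three are small, and the last one is nonzero because $p=1$ is a
  solution. Lemma~\ref{lem:square} applies to each of the four modules, with a
  determinant proportional to $\theta Q$. So the kernels are small, and hence
  zero. By Theorem~\ref{thm:rigid}(ii), the modules $M_u$ and $M_u^*$ are
  rigid, and the proof of Theorem~\ref{thm:main} applies to them.
\end{proof}

\begin{remark}
  The nonlocal symplectic structure $q\mapsto\mathscr{R}(q,r,s)$ of~\cite{KM}
  depends on a pseudopotential $s$ and on a parameter $\varepsilon$ of a Lax
  covering. The identity $H(\mathscr{R})=-2\varepsilon q$ stated there is an
  instance of statement~4, which shows that no other covering can give a
  different result. The map $s\mapsto\mathscr{R}(q,r,s)$, called a recursion
  operator for cosymmetries in~\cite{KM}, is defined only on the solutions $s$
  of the overdetermined Lax system. It does not act on the whole cotangent
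  covering, so it does not conflict with statement~2. \hfill $\diamond$
\end{remark}

%=====================================================================

\begin{thebibliography}{99}

\bibitem{AMP} E.~Aranda-Bricaire, C.H.~Moog, J.-B.~Pomet. A linear algebraic
  framework for dynamic feedback linearization. IEEE Trans.\ Automat.\ Control
  {\bf 40} (1995), 127--132

\bibitem{AK} V.I.~Arnold, B.A.~Khesin. {\it Topological Methods in
    Hydrodynamics}. Springer, 1998

\bibitem{CS} P.J.~Cassidy, M.F.~Singer. A Jordan--H\"older theorem for
  differential algebraic groups. J.~Algebra {\bf 328} (2011), 190--217

\bibitem{Coron} J.-M.~Coron. On the controllability of 2-D incompressible
  perfect fluids. J.~Math.\ Pures Appl. {\bf 75} (1996), 155--188

\bibitem{Guthrie} G.A.~Guthrie. Recursion operators and non-local symmetries.
  Proc.\ R.\ Soc.\ Lond.\ A {\bf 446} (1994), 107--114

\bibitem{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki. {\it $D$-Modules, Perverse
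    Sheaves, and Representation Theory}. Birkh\"auser, 2008

\bibitem{KKVV} P.~Kersten, I.S.~Krasil'shchik, A.M.~Verbovetsky, R.~Vitolo.
  Hamiltonian structures for general PDEs. In: {\it Differential Equations:
    Geometry, Symmetries and Integrability}, Abel Symposia 5, Springer, 2009,
  187--198

\bibitem{KM} I.S.~Krasil'shchik, O.I.~Morozov. Integrability structures of the
  $(2+1)$-dimensional Euler equation. arXiv:2501.10475

\bibitem{KV} J.~Krasil'shchik, A.~Verbovetsky. Geometry of jet spaces and
  integrable systems. J.~Geom.\ Phys. {\bf 61} (2011), 1633--1674

\bibitem{Li} Y.C.~Li. A Lax pair for the two dimensional Euler equation.
  J.~Math.\ Phys. {\bf 42} (2001), 3552--3553

\bibitem{Marvan} M.~Marvan. Another look on recursion operators. In: {\it
    Differential Geometry and Applications} (Brno, 1995), Masaryk Univ., 1996,
  393--402

\bibitem{MS} M.~Marvan, A.~Sergyeyev. Recursion operators for dispersionless
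  integrable systems in any dimension. Inverse Problems {\bf 28} (2012),
  025011

\bibitem{MSS} A.V.~Mikhailov, A.B.~Shabat, V.V.~Sokolov. The symmetry approach
  to classification of integrable equations. In: {\it What is Integrability?},
  Springer, 1991, 115--184

\bibitem{Morozov2024} O.I.~Morozov. Extensions of the symmetry algebra and Lax
  representations for the two-dimensional Euler equation. J.~Geom.\ Phys.
  {\bf 202} (2024), 105233

\bibitem{Morozov3D} O.I.~Morozov. A Lax representation, symmetries, and
  conservation laws for the three-dimensional Euler--Helmholtz equations.
  arXiv:2409.05752

\bibitem{Olver} P.J.~Olver. A nonlinear Hamiltonian structure for the Euler
  equations. J.~Math.\ Anal.\ Appl. {\bf 89} (1982), 233--250

\bibitem{SF} P.M.~Santini, A.S.~Fokas. Recursion operators and bi-Hamiltonian
  structures in multidimensions.~I. Commun.\ Math.\ Phys. {\bf 115} (1988),
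  375--419

\bibitem{Shevyakov} A.~Shevyakov. Local conservation laws, symmetries and
  Hamiltonian structure of three-dimensional incompressible Euler flow.
  arXiv:2609.23772

\bibitem{Tsarev} S.P.~Tsarev. Factorization in categories of systems of linear
  partial differential equations. arXiv:0801.1341

\bibitem{ZK} V.E.~Zakharov, B.G.~Konopelchenko. On the theory of recursion
  operator. Commun.\ Math.\ Phys. {\bf 94} (1984), 483--509

\end{thebibliography}

\end{document}
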